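\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\sm}[4]{{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\sw}{\varsigma}
\newcommand{\up}{\mathbf{n}}
\newcommand{\lo}{\bar{\mathbf{n}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[The Bushnell--Henniart inequality]{A direct proof of the Bushnell--Henniart inequality for Rankin--Selberg conductors}
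\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the ultrametric inequality for Rankin--Selberg conductors from the local functional equations
and Shahidi's formula for intertwining operators.
Neither the classification of cuspidal representations nor any correspondence between different groups is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-archimedean local field with valuation $v$, ring of integers $\OO$, uniformizer $\varpi$ and residue field $k$ of order $q$.
Fix a character $\psi$ of $F$ that is trivial on $\OO$ but not on $\varpi^{-1}\OO$.
Let $\pi_i$ be irreducible cuspidal representations of $\GL_{n_i}(F)$.
The factor $\epsilon(s,\pi_1\times\pi_2^\vee,\psi)$ of \cite{JPSS83} is a constant times $q^{-f(\pi_1\times\pi_2^\vee)s}$,
and this defines the conductor $f(\pi_1\times\pi_2^\vee)$.
Let $t(\pi_1,\pi_2)$ count the unramified characters that twist $\pi_1$ into $\pi_2$, and put
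\[
\tilde f(\pi_1\times\pi_2^\vee)=f(\pi_1\times\pi_2^\vee)+t(\pi_1,\pi_2),\qquad
\sw(\pi_1,\pi_2)=\frac{\tilde f(\pi_1\times\pi_2^\vee)}{n_1n_2}.
\]
These numbers are symmetric in $\pi_1,\pi_2$. They are unchanged by unramified twists, so we take the $\pi_i$ to be unitary.

\begin{theorem}[Bushnell--Henniart \cite{BH17}] \label{thm: main}
For any three irreducible cuspidal representations $\pi_1,\pi_2,\pi_3$,
\[
\sw(\pi_1,\pi_3)\le\max(\sw(\pi_1,\pi_2),\sw(\pi_2,\pi_3)),
\]
and hence $\sw(\pi_1,\pi_2)\ge\max(\sw(\pi_1,\pi_1),\sw(\pi_2,\pi_2))$.
Both inequalities remain true if $\tilde f$ is replaced by $f$ in the definition of $\sw$.
\end{theorem}

Each of the earlier proofs passes through a deep theorem.
The original one rests on the Bushnell--Kutzko classification \cite{BK} and the explicit conductor formula of \cite{BHK}.
A second uses the local Langlands correspondence to move to the Weil group, where the inequality follows from Heiermann's work
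(\cite{He}, \cite[\S3.1]{BH17}).
The third, due to Lapid \cite{La20}, is the closest to ours. It establishes an analogue for division algebras and carries it over
by the Jacquet--Langlands correspondence, Harish-Chandra's Plancherel formula and the transfer of Plancherel measures between inner forms.

The proof below is simpler in that it needs none of these theorems. We quote only the basic theory of Whittaker models and
Rankin--Selberg integrals (\S\ref{sec: BK}) and Shahidi's formula (\S\ref{sec: pl}), on which \cite{BHK} and \cite{La20} also depend.
We attach to each $\pi_i$ a $k$-vector space $\bar V_i$ of dimension $n_i$, and to each pair an increasing family of subspaces
$B_{ij}(r)\subset\Hom_k(\bar V_j,\bar V_i)$, compatible with composition, such that
\begin{equation} \label{eq: swan}
\tilde f(\pi_i\times\pi_j^\vee)=n_in_j+\int_0^\infty\codim B_{ij}(r)\,dr.
\end{equation}
This is modelled on the expression of a Swan conductor through ramification groups, and it reduces the theorem to linear algebra (\S\ref{sec: dist}).
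Lapid's inequality for division algebras comes out of the same computation (\S\ref{sec: D}).

We end with notation. The symbol $\E$ denotes an average with respect to Haar measure.
Norms on finite-dimensional $F$-vector spaces are ultrametric, and spaces of linear maps carry the operator norm.
Orthogonal bases and orthogonal complements of subspaces always exist \cite[Ch.~II, \S1]{We}.
A \emph{similitude} is a linear bijection that multiplies all norms by the same constant.
If $h\in\GL(V)$ is a similitude then $\abs{\det h}=\norm h^{\dim V}$. For $a\in\R$ put
\[
V^a=\{w:\norm w\le q^{-a}\},\qquad V^{a+}=\{w:\norm w<q^{-a}\},\qquad\bar V=\bigoplus_{a\in\R/\Z}V^a/V^{a+},
\]
where the quotients for $a$ and $a+1$ are identified by $\varpi$. Thus $\bar V$ is a graded $k$-space of dimension $\dim V$.
A vector $w$ of norm $q^{-a}$ has a \emph{leading term} $\bar w\in V^a/V^{a+}$.
Orthogonal bases show that $\overline{\Hom(V,V')}=\Hom_k(\bar V,\bar V')$.
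Here $\bar x\bar w$ is $\overline{xw}$ if $\norm{xw}=\norm x\norm w$ and is $0$ otherwise, and the same rule governs composition.

\section{A result of Bushnell--Kutzko} \label{sec: BK}

The following proposition is known as a consequence of the classification (\cite{BK}, see also \cite{BH98}; for recent work on general reductive groups see \cite{Ty}).
We prove it directly. The functional equation for $\pi\times\pi^\vee$ was used earlier by Lapid \cite{La18} to control the support of Whittaker functions.

\begin{proposition} \label{prop: ind}
Let $\pi$ be an irreducible unitary cuspidal representation of $G=\GL(V)$, where $V=F^n$.
There are a norm on $V$, with similitude group $H$ and isometry group $K$, and a finite-dimensional $H$-stable subspace $\Lambda$ of $\pi$, such that
$\pi$ is the orthogonal sum of the spaces $\pi(g)\Lambda$, $g\in G/H$.
Moreover, $H$ is transitive on $V\setminus0$, and the stabilizer $K_w\subset K$ of any $w\ne0$ acts irreducibly on $\Lambda$.
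\end{proposition}

This is trivial for $n=1$, so let $n\ge2$. Let $N_n$ be the upper unitriangular group and $P_n$ the stabilizer of the row vector $e=(0,\dots,0,1)$.
Realize $\pi$ in its $\psi$-Whittaker model. The representation $\tilde\pi(g)=\pi({}^tg^{-1})$ on the same space is also cuspidal.
Its $\psi^{-1}$-Whittaker functions are $\tilde W(g)=W(w_n\,{}^tg^{-1})$, with $w_n$ the antidiagonal permutation matrix.
We use three standard facts.
\begin{enumerate}
\item[(a)] Restriction to $P_n$ identifies $\pi$ with $C_c^\infty(N_n\backslash P_n,\psi)$, which is irreducible under $P_n$ \cite{GK,BZ}.
The product $\langle W,W'\rangle=\int_{N_n\backslash P_n}W\overline{W'}$ is $G$-invariant \cite{Be}.
\item[(b)] An element of $C_c^\infty(N_{n-1}\backslash\GL_{n-1}(F),\psi)$ is zero if it pairs to zero with every $\psi^{-1}$-Whittaker function $W_\tau$
of every irreducible generic representation $\tau$ of $\GL_{n-1}(F)$ \cite[Lemme 3.5]{JPSS81}.
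\item[(c)] For $W_\tau$ as in (b) and $\Phi\in C_c^\infty(F^n)$, the integrals
\[
\int_{N_{n-1}\backslash\GL_{n-1}(F)}W\sm h{}{}1W_\tau(h)\abs{\det h}^{s-\frac12}dh,\qquad
\int_{N_n\backslash G}W(g)\overline{W'(g)}\Phi(eg)\abs{\det g}^sdg
\]
converge for $\Re s\gg0$ to rational functions of $q^{-s}$.
Replacing $s$ by $1-s$, each Whittaker function by its tilde, and $\Phi$ by its Fourier transform multiplies them, up to sign,
by $\gamma(s,\pi\times\tau,\psi)$ and $\gamma(s,\pi\times\pi^\vee,\psi)$ respectively \cite[Theorem 2.7]{JPSS83}.
Both factors are non-zero, and the first is a monomial in $q^{-s}$ because $\pi$ is cuspidal.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop: ind}]
For a non-zero row vector $\xi$, let $\Delta(\xi)$ be the operator on $\pi$ that multiplies the restriction of $W$ to the coset $\{g:eg=\xi\}$ by $v(\det g)$.
By (a) it is well defined, self-adjoint and diagonalizable with integer eigenvalues. It satisfies
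\begin{equation} \label{eq: equiv}
\Delta(\xi g)=\pi(g)^{-1}\Delta(\xi)\pi(g)+v(\det g),\qquad g\in G.
\end{equation}
In particular $\xi\mapsto\Delta(\xi)W$ is locally constant, and $\Delta(a\xi)=\Delta(\xi)+nv(a)$ for $a\in F^*$.
Let $\tilde\Delta(\xi)$ be the corresponding operators for $\tilde\pi$. We show that the $\Delta(\xi)$ commute with one another.

The coefficient of $q^{-ms}$ in the first integral of (c) is a linear form $\lambda$ in $W$ with $\lambda\circ\Delta(e)=m\lambda$.
Since $\gamma(s,\pi\times\tau,\psi)$ is a monomial, $\lambda$ is proportional to a single coefficient of the dual integral, so it is also an eigenform of $\tilde\Delta(e)$.
By (a) and (b) these forms separate the vectors of $\pi$. Hence $\Delta(e)$ commutes with $\tilde\Delta(e)$.
By \eqref{eq: equiv}, $\Delta(\xi)$ commutes with $\tilde\Delta(\xi')$ whenever $\xi\,{}^t\xi'\ne0$, and by local constancy it does so for all $\xi,\xi'$.

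Up to constants, the second integral of (c) and its dual are
\[
\int_{F^n}\Phi(\xi)\langle q^{(1-s)\Delta(\xi)}W,W'\rangle\,d\xi\qquad\text{and}\qquad
\int_{F^n}\hat\Phi(\xi)\langle q^{s\tilde\Delta(\xi)}W,W'\rangle\,d\xi.
\]
By the previous paragraph, the latter takes the same value on the pairs $(\Delta(\xi_0)W,W')$ and $(W,\Delta(\xi_0)W')$, for any $\xi_0$.
By the functional equation, so does the former. As $\Phi$ is arbitrary, $\Delta(\xi_0)$ commutes with every $q^{(1-s)\Delta(\xi)}$ for large real $s$,
and hence with every $\Delta(\xi)$.

Given $W$, compactness of projective space provides $\xi_1,\dots,\xi_l$ such that each $\Delta(\xi)W$ differs from some $\Delta(\xi_j)W$ by a multiple of $W$.
The components of $W$ in the joint eigenspaces of the $\Delta(\xi_j)$ are then eigenvectors of all the $\Delta(\xi)$.
So $\pi$ is an orthogonal sum of joint eigenspaces $\pi_\delta$, indexed by locally constant functions $\delta:F^n\setminus0\to\Z$
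with $\delta(a\xi)=\delta(\xi)+nv(a)$. By \eqref{eq: equiv}, $G$ permutes these spaces, with $(g\delta)(\xi)=\delta(\xi g)-v(\det g)$.

Fix $\delta$ with $\pi_\delta\ne0$, and let $G_\delta$ be its stabilizer. Write $\abs{\cdot}_\infty$ for the sup norm.
The ratio $q^{-\delta(\xi)}/\abs\xi_\infty^n$ takes finitely many values, so the entries of $g\in G_\delta$ are $O(\abs{\det g}^{1/n})$. Therefore
\[
\norm w=\sup_{g\in G_\delta}\abs{\det g}^{-1/n}\abs{gw}_\infty
\]
is a norm on $V$ whose similitude group $H$ contains $G_\delta$. Put $\Lambda=\sum_{h\in H}\pi_{h\delta}$.
The spaces $\pi(g)\Lambda$, $g\in G/H$, are mutually orthogonal, and they span $\pi$ by irreducibility.

Finally, the stabilizer $G_w$ of $w\ne0$ is conjugate to ${}^tP_n$, so it acts irreducibly on $\pi$ by (a) for $\tilde\pi$. Also $G_w\cap H=K_w$.
If $\Lambda'\subset\Lambda$ is non-zero and $K_w$-stable, it follows that $\pi=\bigoplus_{g\in G_w/K_w}\pi(g)\Lambda'$.
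Thus $\Lambda'=\Lambda$ and $G=G_wH$, which gives the irreducibility and the transitivity. Since $K_w$ is compact, $\dim\Lambda<\infty$.
\end{proof}

\section{A distance function} \label{sec: dist}

For each $\pi_i$ fix $V_i,H_i,K_i,\Lambda_i$ as in Proposition \ref{prop: ind}. Put $X_{ij}=\Hom(V_j,V_i)$ and $U_i=1+X_{ii}^{0+}$,
and fix an irreducible $U_i$-subspace $\eta_i$ of $\Lambda_i$.

Let $r\ge0$. Call a non-zero $x\in X_{ij}$ an \emph{$r$-link} if there is a non-zero linear map $T:\eta_j\to\eta_i$ such that
\begin{equation} \label{eq: link}
T\pi_j(1+yx)=\pi_i(1+xy)T
\end{equation}
for all $y\in X_{ji}$ with $\norm x\norm y<q^{-r}$. (This takes the place of the intertwining of simple characters in \cite{BK,BHK}.)
For example, $u\in U_i$ is an $r$-link with $T=\pi_i(u)$.
Links can be composed: if $(x,T)$ and $(x',T')$ are $r$-links in $X_{ij}$ and $X_{jl}$ with $\norm{xx'}=\norm x\norm{x'}$ and $TT'\ne0$, then $xx'$ is an $r$-link, because
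\begin{equation} \label{eq: comp}
TT'\pi_l(1+yxx')=T\pi_j(1+x'yx)T'=\pi_i(1+xx'y)TT'.
\end{equation}

Let $B_{ij}(r)\subset\Hom_k(\bar V_j,\bar V_i)$ be the span of the leading terms of the $r$-links.
It is a graded subspace, it increases with $r$, and it is the whole space for large $r$. Define
\[
d_{ij}=\frac1{n_in_j}\int_0^\infty\codim B_{ij}(r)\,dr.
\]

\begin{lemma} \label{lem: cat}
We have $B_{ij}(r)B_{jl}(r)\subset B_{il}(r)$. The only graded subspaces of $\bar V_i$ stable under $B_{ii}(r)$ are $0$ and $\bar V_i$.
\end{lemma}

\begin{proof}
Let $(x,T)$ and $(x',T')$ be $r$-links with $\bar x\bar x'\ne0$. Since $\eta_j$ is irreducible, $T\pi_j(u)T'\ne0$ for some $u\in U_j$.
Then $xux'$ is an $r$-link with leading term $\bar x\bar x'$.

Let $w,w'\in V_i$ be non-zero. By Proposition \ref{prop: ind}, the spaces $\pi_i(h)\eta_i$ with $h\in H_i$ and $hw=w'$ span $\Lambda_i$.
So for one such $h$, the map $\pi_i(h)$ followed by the orthogonal projection to $\eta_i$ is non-zero on $\eta_i$.
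Taking this composite as $T$ shows that $h$ is an $r$-link, and $\bar h\bar w=\bar w'$.
\end{proof}

\begin{proposition} \label{prop: ultra}
We have $d_{13}\le\max(d_{12},d_{23})$.
\end{proposition}

\begin{proof}
Put $b_{ij}(r)=\dim B_{ij}(r)/n_in_j$, so that $d_{ij}=\int_0^\infty(1-b_{ij}(r))\,dr$.
Fix $r$ and a homogeneous basis $e_1,\dots,e_{n_3}$ of $\bar V_3$. For $i=1,2$ let
\[
S_{i,m}=\{\beta e_m:\beta\in B_{i3}(r),\ \beta e_1=\dots=\beta e_{m-1}=0\}.
\]
Then $\dim B_{i3}(r)=\sum_m\dim S_{i,m}$. By Lemma \ref{lem: cat}, each $S_{i,m}$ is $0$ or $\bar V_i$, and $S_{1,m}\supset B_{12}(r)S_{2,m}$. Hence
\[
b_{12}(r)>0\ \Longrightarrow\ b_{13}(r)\ge b_{23}(r).
\]
Both assertions of Lemma \ref{lem: cat} pass to the transposed maps on the dual spaces, so likewise
\[
b_{23}(r)>0\ \Longrightarrow\ b_{13}(r)\ge b_{12}(r).
\]
The sets $\{b_{12}>0\}$ and $\{b_{23}>0\}$ are half-lines, and one contains the other.
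Thus either $b_{13}\ge b_{23}$ everywhere or $b_{13}\ge b_{12}$ everywhere.
\end{proof}

Next we express $d_{12}$ through characters. Let $\theta_i(g)$ be the average of $\langle\pi_i(g)\alpha,\alpha\rangle$ over an orthonormal basis of $\eta_i$.
This function is supported in $H_i$, and on $U_i$ it is the character of $\eta_i$ divided by $\dim\eta_i$. For $c\in\R$ put
\begin{equation} \label{eq: z}
X=X_{12}^c,\qquad Y=X_{21}^{(-c)+},\qquad z(c)=\E_{x\in X}\,\E_{y\in Y}\,\theta_1(1+xy)\overline{\theta_2(1+yx)}.
\end{equation}
In $\GL(V_1\oplus V_2)$ write $\up(x)=\sm1x01$ and $\lo(y)=\sm10y1$. When $1+xy$ is invertible,
\begin{equation} \label{eq: bruhat}
\lo(y)\up(x)=\begin{pmatrix}(1+xy)^{-1}&x\\0&1+yx\end{pmatrix}\lo\bigl((1+yx)^{-1}y\bigr).
\end{equation}

\begin{lemma} \label{lem: z}
We have $z(c)>0$ for all $c$, and $n_1n_2d_{12}=-\int_0^1\log_qz(c)\,dc$.
\end{lemma}

The proof is Clifford theory for a compact group with an Iwahori decomposition, in the manner of Dat \cite{Da} and Crisp--Meir--Onn \cite{CMO}.

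\begin{proof}
For $x\in X$ let $\phi(x)$ be the inner average in \eqref{eq: z}.
The law $y*y'=y+y'+yxy'$ makes $Y$ a compact group with the same Haar measure, on which $1+xy$ and $1+yx$ are homomorphisms.
So $\phi(x)\ge0$, and $\phi(x)>0$ exactly when some non-zero $T:\eta_2\to\eta_1$ satisfies \eqref{eq: link} for all $y\in Y$.
If $\norm x=q^{-a}$, this says that $x$ is an $(a-c)$-link.

Fix $a\ge c$ and write $L=X_{12}^a$, $L'=X_{12}^{a+}$. For $x\in L$ let $\phi_a(x)$ be the average of $\phi$ over $x+L'$. Note that $\phi_a(0)>0$.
We claim that $\phi_a/\phi_a(0)$ is the characteristic function of a subgroup $S$ of $L$.

Let $\GG$ be the compact group of matrices $\sm{u_1}xy{u_2}$ with $u_i\in U_i$, $x\in L$, $y\in Y$.
The condition $x\in L'$ defines a normal subgroup $\GG'$. With $U=U_1\times U_2$ we have $\GG=\up(L)U\lo(Y)$ and $\GG'=\up(L')U\lo(Y)$.
Induce $\eta_1\otimes\eta_2$ from $\up(L)U$ to $\GG$, obtaining a unitary representation on functions $Y\to\eta_1\otimes\eta_2$.
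Its space $C$ of $\lo(Y)$-fixed vectors consists of the constant functions, so $C$ is irreducible under $U$.
Let $p$ be the projection to the $\up(L')$-fixed vectors. By \eqref{eq: bruhat}, and since $\phi$ is real,
\[
\phi_a(x)=\E_\alpha\langle\up(x)p\alpha,p\alpha\rangle,
\]
where $\alpha$ runs over an orthonormal basis of $C$.

Decompose the induced representation into $\GG'$-irreducibles. As $C$ is irreducible under $U$, exactly one summand $R$ has non-zero $\lo(Y)$-fixed vectors.
Thus $R$ contains $C$ and occurs with multiplicity one. Let $S=\{x\in L:\up(x)R=R\}$.
If $x\notin S$ then $\up(x)R\perp R$, and $\phi_a(x)=0$.
Now let $x\in S$. Since $R$ is spanned by $\up(L')C$, the space $pR=pC$ is irreducible under $U$.
The operator $\up(x)$ preserves it and commutes with $U$ on it, because $U$ acts trivially on $L/L'$.
So $\up(x)$ acts there by a scalar of modulus one, and $\phi_a\ge0$ forces $\phi_a(x)=\phi_a(0)$. This proves the claim.

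Links are stable under $F^*$. By the first paragraph, $S/L'$ is therefore the part of $B_{12}(a-c)$ of degree $a$.
Let $\kappa(a,r)$ be the codimension of $B_{12}(r)$ in degree $a$. The claim gives $\E_L\phi=q^{-\kappa(a,a-c)}\E_{L'}\phi$.
The filtration has a discrete set of jumps and $\phi=1$ near $0$, so
\[
-\log_qz(c)=\sum_{a\ge c}\kappa(a,a-c).
\]
The integral of this over $0<c<1$ is $\int_0^\infty\sum_{r\le a<r+1}\kappa(a,r)\,dr=\int_0^\infty\codim B_{12}(r)\,dr$.
\end{proof}

\section{Plancherel measure} \label{sec: pl}

It remains to identify $z(c)$ with the conductor. Cuspidality enters through the next lemma.
Call a non-zero $x\in X_{ij}$ a \emph{strong link} if some non-zero $T:\Lambda_j\to\Lambda_i$ satisfies \eqref{eq: link}
for all $y$ with $\norm x\norm y\le1$ and $1+xy\in K_i$ (equivalently, $1+yx\in K_j$).
Every $h\in H_i$ is a strong link, with $T=\pi_i(h)$, and strong links compose as in \eqref{eq: comp}.

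\begin{lemma} \label{lem: strong}
If both $X_{12}$ and $X_{21}$ contain strong links, then $n_1=n_2$ and every strong link in $X_{12}$ is a similitude.
\end{lemma}

\begin{proof}
Let $(x,T)$ and $(x',T')$ be strong links in $X_{ij}$ and $X_{jl}$, attaining their norms at non-zero vectors $w$ and $w'$.
By Proposition \ref{prop: ind} there is $h\in H_j$ with $hx'w'=w$ and $T\pi_j(h)T'\ne0$.
Then $xhx'$ is a strong link of norm $\norm x\norm h\norm{x'}$.

Being a strong link is a locally constant condition on $X_{12}\setminus0$, since $\Lambda_1$ and $\Lambda_2$ have open kernels. It is also invariant under $F^*$.
So we can choose a strong link $x\in X_{12}$ that minimizes $\E_{w\in V_2^0}\norm{xw}/\norm x$.
Applying the first paragraph twice, we find $g\in X_{21}$ such that $xgx$ is a strong link of norm $\norm x^2\norm g$.
By minimality, both inequalities in
\[
\norm{xgxw}\le\norm x\norm{gxw}\le\norm x\norm g\norm{xw}
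\]
are equalities for every $w$. Hence $gxV_2$ is a complement to $\ker x$ on which $x$ multiplies norms by $\norm x$.

Suppose that $\ker x\ne0$, and let $N$ be the unipotent radical of its stabilizer in $\GL(V_2)$.
For $u\in N\cap K_2$ define $y\in X_{21}$ by $y(xw)=(u-1)w$ on $xV_2$, and by zero on an orthogonal complement of $xV_2$.
Taking $w\in gxV_2$ shows that $\norm x\norm y\le1$. Also $xy=0$ and $1+yx=u$, so $T\pi_2(u)=T$.
Thus $\Lambda_2$ contains a vector $\alpha\ne0$ fixed by $N\cap K_2=N\cap H_2$.
Its matrix coefficient is supported in $H_2$, so $\int_N\langle\pi_2(u)\alpha,\alpha\rangle\,du>0$. This contradicts cuspidality.

Therefore $\norm{xw}=\norm x\norm w$ for all $w$. By minimality the same holds for every strong link in $X_{12}$.
In particular $n_2\le n_1$, and by symmetry $n_1=n_2$.
\end{proof}

Let $P$ and $\bar P$ be the block upper and lower triangular subgroups of $\GL(V_1\oplus V_2)$.
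Let $I_P(s)$ and $I_{\bar P}(s)$ be obtained from $\pi_1\abs\det^{s/2}\otimes\pi_2\abs\det^{-s/2}$ by normalized induction.
The intertwining operators $M(s):I_P(s)\to I_{\bar P}(s)$ and $\bar M(s):I_{\bar P}(s)\to I_P(s)$ are
\[
M(s)\varphi(g)=\int_{X_{21}}\varphi(\lo(y)g)\,dy,\qquad\bar M(s)\varphi(g)=\int_{X_{12}}\varphi(\up(x)g)\,dx,
\]
where the integral matrices have volume one. They converge for $\Re s\gg0$ and $\Re s\ll0$ respectively, and continue rationally \cite[IV.1]{Wa}.
Shahidi's formula \cite{Sh} (see also \cite{BHK,HL}) states that $\bar M(s)M(s)=\mu(s)^{-1}$, where
\[
\mu(s)=q^{f(\pi_1\times\pi_2^\vee)}\frac{L(1-s,\pi_1^\vee\times\pi_2)\,L(1+s,\pi_1\times\pi_2^\vee)}{L(-s,\pi_1^\vee\times\pi_2)\,L(s,\pi_1\times\pi_2^\vee)}.
\]
Both $L(s,\pi_1\times\pi_2^\vee)^{-1}$ and $L(s,\pi_1^\vee\times\pi_2)^{-1}$ are polynomials in $q^{-s}$ of degree $t(\pi_1,\pi_2)$ with constant term $1$
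\cite[\S8.1]{JPSS83}. Hence
\begin{equation} \label{eq: limit}
\lim_{s\to-\infty}\mu(s)=q^{\tilde f(\pi_1\times\pi_2^\vee)}.
\end{equation}

\begin{proposition} \label{prop: mu}
For all $c$ outside a discrete subset of $\R$ we have $q^{-\tilde f(\pi_1\times\pi_2^\vee)}=q^{-n_1n_2}z(c)$.
\end{proposition}

\begin{proof}
Assume that $X_{12}^c=X_{12}^{c+}$ and $X_{21}^{-c}=X_{21}^{(-c)+}$.
The assertion is then unchanged when $(\pi_1,\pi_2,c)$ is replaced by $(\pi_2,\pi_1,-c)$.
So by Lemma \ref{lem: strong} we may assume that the strong links in $X_{12}$, if there are any, are similitudes.

As in \cite[\S4]{La20}, we test on sections supported in the big cell.
For $\alpha\in\eta_1\otimes\eta_2$ let $\varphi_\alpha\in I_P(s)$ be supported in $P\lo(Y)$ and equal to $\alpha$ on $\lo(Y)$.
Let $A_s(x)$ be the average of $\langle M(s)\varphi_\alpha(\up(x)),\alpha\rangle$ over an orthonormal basis.
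Apply \eqref{eq: bruhat} and take $-(1+yx)^{-1}y$ as the new variable; the Jacobian is $\abs{\det(1+xy)}^{-n_1-n_2}$. This gives
\begin{equation} \label{eq: A}
A_s(x)=\int_Y\theta_1(1+xy)\overline{\theta_2(1+yx)}\abs{\det(1+xy)}^{s-\frac{n_1+n_2}2}dy,\qquad\Re s\gg0.
\end{equation}
For $x\in X$ this is independent of $s$. Evaluating $\bar M(s)M(s)\varphi_\alpha$ at the identity, we get
\begin{equation} \label{eq: split}
\mu(s)^{-1}=\vol(X)\vol(Y)z(c)+\int_{X_{12}\setminus X}A_s(x)\,dx,\qquad\Re s\ll0.
\end{equation}
The measure $dx\,dy$ does not depend on the bases of $V_1$ and $V_2$, and orthogonal bases give $\vol(X)\vol(Y)=q^{-n_1n_2}$.
By \eqref{eq: limit}, it suffices to show that the last integral in \eqref{eq: split} tends to $0$ as $s\to-\infty$.

Let $x\notin X$, and suppose that $A_s(x)\ne0$ for some large $s$. Then for a suitable $T_0:\Lambda_2\to\Lambda_1$ of rank one,
\[
T=\int\pi_1(1+xy)\,T_0\,\pi_2(1+yx)^{-1}\abs{\det(1+xy)}^{s-\frac{n_1+n_2}2}dy\ne0,
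\]
where the integral is over those $y\in Y$ with $1+xy\in H_1$ and $1+yx\in H_2$.
Let $\norm x\norm{y_0}\le1$ and $1+xy_0\in K_1$. Since $x\notin X$, we have $y_0\in Y$.
The substitution $y\mapsto y_0+(1+y_0x)y$ preserves $Y$ and $dy$, and multiplies $1+xy$ and $1+yx$ on the left by $1+xy_0$ and $1+y_0x$ respectively.
So $T$ satisfies \eqref{eq: link} at $y_0$. Thus $x$ is a strong link, and hence a similitude.

We are left with the integral over the similitudes $x\notin X$, and may assume that $n_1=n_2=n$.
For such $x$ we have $x^{-1}\in Y$, and translating $y$ by $-x^{-1}$ in \eqref{eq: A} gives
\[
A_s(x)=\int_Y\theta_1(xy)\overline{\theta_2(yx)}\abs{\det xy}^{s-n}dy.
\]
Only similitudes $y$ contribute. Multiplying $x$ or $y$ by $\varpi$ multiplies the integrand, taken together with $dx\,dy$, by
$\zeta=\omega_1(\varpi)\omega_2(\varpi)^{-1}q^{-ns}$, where $\omega_i$ is the central character of $\pi_i$.
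Sum the geometric series in $y$, continue to $\Re s\ll0$, and sum the series in $x$. The result is
\[
\int_{X_{12}\setminus X}A_s(x)\,dx=\frac1{(1-\zeta)(1-\zeta^{-1})}\iint\theta_1(xy)\overline{\theta_2(yx)}\abs{\det xy}^{s-n}dy\,dx,
\]
taken over similitudes $x\in\varpi^{-1}X\setminus X$ and $y\in Y\setminus\varpi Y$.
On this domain $\norm x\norm y>q^{-1}$, so $\abs{\det xy}\ge q^{1-n}$. The right-hand side is therefore $O(q^s)$ as $s\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Lemma \ref{lem: z} and Proposition \ref{prop: mu} give \eqref{eq: swan}, that is, $\sw(\pi_i,\pi_j)=1+d_{ij}$.
So the first inequality is Proposition \ref{prop: ultra}.
Its version for $f$ is trivial if $\pi_2$ is an unramified twist of $\pi_1$ or $\pi_3$.
Otherwise $f=\tilde f$ for the two pairs on the right, while $f\le\tilde f$ on the left.
In both versions, the second inequality comes from the case $\pi_3=\pi_1$ and symmetry.
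\end{proof}

\section{Division algebras} \label{sec: D}

Now let $\pi_i$ be irreducible unitary representations of $D^*$, where $D$ is a central division algebra of degree $n$ over $F$.
Define $\mu(s)$ as before, using $\GL_2(D)$. In \cite[\S4]{La20} the conductors are defined as follows, with a constant $C_D>0$ that is independent of the $\pi_i$.
If $\pi_2$ is not an unramified twist of $\pi_1$, then $\mu(s)=C_Dq^f$ and $\tilde f=f$. Otherwise, up to a shift in $s$,
\[
\mu(s)=C_Dq^f\frac{(1-q^{-ts})(1-q^{ts})}{(1-q^{-t(r+s)})(1-q^{-t(r-s)})},\qquad\tilde f=f+rt,
\]
with $t=t(\pi_1,\pi_2)$ and $r>0$. In either case, $C_Dq^{\tilde f(\pi_1\times\pi_2^\vee)}=\lim_{s\to-\infty}\mu(s)$.

\begin{proposition}[Lapid \cite{La20}]
We have
\[
\tilde f(\pi_1\times\pi_3^\vee)\le\max(\tilde f(\pi_1\times\pi_2^\vee),\tilde f(\pi_2\times\pi_3^\vee)),
\]
and hence $\tilde f(\pi_1\times\pi_2^\vee)\ge\tilde f(\pi_i\times\pi_i^\vee)$ for $i=1,2$.
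\end{proposition}

\begin{proof}
In the proof of Proposition \ref{prop: mu}, take $X_{12}=X_{21}=D$ with norm $\abs{\Nrd}^{1/n}$, replace $\det$ by $\Nrd$, and put $n_1=n_2=n$ and $c=0$.
Then $X$ is the ring of integers of $D$ and $Y$ is its maximal ideal. Take $\eta_i$ to be the whole space of $\pi_i$, so that $\theta_i$ is its normalized character.
The derivation of \eqref{eq: split} is unchanged. Every non-zero $x$ is a similitude, so the last paragraph of that proof applies directly. Thus
\[
q^{-\tilde f(\pi_i\times\pi_j^\vee)}=C_D\vol(Y)\int_X\phi_{ij}(x)\,dx,\qquad\phi_{ij}(x)=\E_{g\in1+xY}\,\theta_i(g)\overline{\theta_j(g)}.
\]
This is a form of Lapid's formula, and we finish as he does.
By Clifford theory, $\theta_i$ and $\theta_j$ are either equal or orthogonal on the normal subgroup $1+xY$.
The $x$ for which they are equal form an ideal $J_{ij}$ of $X$. Ideals are totally ordered, so by symmetry we may assume $J_{23}\subset J_{12}$.
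Then $\phi_{13}=\phi_{23}$ on $J_{23}$, and $\phi_{13}\ge0=\phi_{23}$ elsewhere.
\end{proof}

\end{document}
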